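\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\stopmark}{\hfill$\blacksquare$}

\begin{document}
\title{Wheels and Cross-Ratios: A Short Proof of the Absorbing Set Theorems
for Separable Circulant-Based LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Dolecek and Wesel characterized absorbing sets of separable
circulant-based (SCB) LDPC codes by a cycle consistency matrix. They used it to
show that array codes of column weight five have $\Theta(p^3)$ absorbing sets of
each of the types $(4,8)$, $(5,9)$ and $(6,8)$, and that a suitable choice of
five row groups removes all of them. This paper gives short, self-contained
proofs of both theorems.

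One counting identity shows that every absorbing set of these types contains a
wheel with three or four spokes, so no list of $(6,8)$ configurations is needed.
Projective invariance then reduces the choice of row groups to a comparison of
fifteen cross-ratios, which can be done by hand for each published example. Four,
five or six points on a parabola supply the absorbing sets of the array codes.
\end{abstract}

\begin{IEEEkeywords}
Absorbing set, array code, cross-ratio, cycle consistency matrix, quasi-cyclic
LDPC codes.
\end{IEEEkeywords}

\section{Introduction}

The error floor of a low-density parity-check (LDPC) code under iterative
decoding is often caused by small subgraphs of its Tanner graph called absorbing
sets. In a separable circulant-based (SCB) code with circulants of prime size
$p$, the presence of such a subgraph is governed by linear equations over $\F$.

Wang, Dolecek and Wesel \cite{WDW} collected these equations in the cycle
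consistency matrix (CCM) and proved two theorems. The first gives conditions for
a labeled absorbing set to occur in a code. The second, which occupies the
longest part of their analysis, concerns column weight $r=5$. It says that array
codes contain $\Theta(p^3)$ absorbing sets of each of the types $(4,8)$, $(5,9)$
and $(6,8)$, while codes with well-chosen row groups contain none. Its proof
treats the first two types and then six configurations of the third. It relies on
evaluating determinants over many labelings, and the details for the last two
configurations are omitted.

This paper proves both theorems under the same numbers. The main simplification
is in Theorem~\ref{thm:r5}. We use a single determinant formula and classify no
$(6,8)$ configurations. The only numerical work is printed in full in
Table~\ref{tab:rsf}, which covers all five row selections to which the theorem in
\cite{WDW} refers.

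Section~\ref{sec:prior} reviews earlier work and identifies the ideas taken from
it. Section~\ref{sec:ccm} describes SCB codes by points and lines and proves the
CCM criterion. Section~\ref{sec:r5} treats column weight five, and
Section~\ref{sec:concl} concludes.

\section{Earlier work on small absorbing sets}\label{sec:prior}

Richardson \cite{Richardson} related error floors to trapping sets. Dolecek
\textit{et al.} \cite{Dolecek} analyzed the absorbing sets of Fan's array codes
\cite{Fan} through consistency conditions on their labels. The closest work to
ours is \cite{WDW} and its conference version \cite{WDZW}. The definitions, the
theorem statements and the five row selections below come from \cite{WDW}. That
paper also lists the labelings of the $(4,8)$ and $(5,9)$ sets, observes that
several $(6,8)$ configurations contain a $(4,8)$ set, and shows that affine maps
of the row labels preserve absorbing sets.

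Relating a trapping set to a smaller one by deleting a variable node is an
established technique. Schlegel and Zhang \cite{Schlegel} use it for absorbing
sets, and Karimi and Banihashemi \cite{Karimi} and Hashemi and Banihashemi
\cite{Hashemi} base general characterizations on the reverse operation.
Lemma~\ref{lem:wheel} is an instance of this technique.

The geometric tools also have precedents. Yang and Helleseth \cite{Yang} used
affine symmetries of array codes, and Gruner and Huber \cite{Gruner} studied
absorbing sets of column weights three and four as configurations in transversal
designs. The determinant \eqref{eq:delta} is, up to sign, Martin's tree polynomial
of a wheel \cite{Martin}. For three spokes its vanishing expresses Desargues'
involution theorem. To our knowledge, the cross-ratio test of
Section~\ref{sec:test} and the uniform construction of Section~\ref{sec:eab} are
new. None of the cited results is assumed in the proofs.

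\section{SCB codes and their cycle consistency matrices}\label{sec:ccm}

Section~\ref{sec:plane} describes the codes. Section~\ref{sec:as} defines
absorbing sets and the CCM, and Section~\ref{sec:nasc} proves the criterion for an
absorbing set to occur.

\subsection{SCB codes as points and lines}\label{sec:plane}

\begin{definition}[SCB Code]
Let $p$ be prime, let $R\subseteq\F$ be a set of $r$ row groups, and let
$J\subseteq\F$ be a set of column groups. The SCB code has variable nodes
$(j,k)\in J\times\F$ and check nodes $(i,l)\in R\times\F$, adjacent when
$k+ij=l$. It is a \emph{selected-row} (SR-SCB) code if $J=\F$, and the list of
elements of $R$ is then its row-selection function (RSF). The \emph{elementary
array-based} (EAB) code is the SR-SCB code with $R=\{0,\dots,r-1\}$.\stopmark
\end{definition}

Thus variable nodes are points of the plane $\F^2$ and checks are lines. We call
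$i$ the \emph{direction} of the line $k+ij=l$. Two points lie on at most one line,
so the Tanner graph has no $4$-cycle. Two further properties are immediate.

\textit{Bit Consistency:} the checks at a variable node have distinct labels $i$.

\textit{Check Consistency:} the variable nodes at a check have distinct labels $j$.

\subsection{Absorbing sets and the CCM}\label{sec:as}

Given a set of variable nodes, call a check \emph{even} or \emph{odd} according to
its number of neighbors in the set. Two variable nodes are \emph{joined} if they
share a check.

\begin{definition}[Absorbing Set]
An $(n,b)$ \emph{absorbing-set graph} is a bipartite graph without $4$-cycles or
isolated nodes that has $n$ variable nodes of degree $r$ and $b$ odd checks, and
in which each variable node has more even checks than odd checks. A set of
variable nodes of a code is an $(n,b)$ \emph{absorbing set} if it forms such a
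graph with its neighboring checks.\stopmark
\end{definition}

Give the variable nodes of an absorbing-set graph $G$ labels $j_v$ and its checks
labels $i_c$. A \emph{placement} of $G$ is a choice of $k_v,l_c\in\F$ such that
\begin{equation}\label{eq:place}
l_c-k_v=i_cj_v\qquad\text{for every edge $vc$ of $G$.}
\end{equation}
It assigns points to variable nodes and lines to checks, possibly with
coincidences. Summing \eqref{eq:place} with alternating signs around a cycle
$v_1c_1v_2\cdots v_tc_tv_1$ gives
\begin{equation}\label{eq:cycle}
\sum_{m=1}^{t} i_{c_m}\,(j_{v_{m+1}}-j_{v_m})=0,\qquad v_{t+1}=v_1 .
\end{equation}
This is linear in the vector $\mathbf u$ of differences $j_v-j_{v_0}$, $v\ne v_0$,
where $v_0$ is any reference node.

\begin{definition}[Cycle Consistency Matrix]
A CCM of $G$ is a matrix $\mathbf M$ whose rows are the coefficient vectors of
\eqref{eq:cycle} for enough cycles that $\mathbf M\mathbf u=0$ is equivalent to
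\eqref{eq:cycle} for all cycles.\stopmark
\end{definition}

\begin{lemma}\label{lem:place}
A placement exists if and only if $\mathbf M\mathbf u=0$.
\end{lemma}

\textit{Proof:} Necessity was just shown. Conversely, solve \eqref{eq:place} along
a spanning forest. Each remaining edge closes a cycle, and \eqref{eq:cycle} for
that cycle is \eqref{eq:place} for that edge.\stopmark

\subsection{When a labeled absorbing set occurs}\label{sec:nasc}

The \emph{variable-node (VN) graph} of $G$ has the variable nodes as vertices and
the joined pairs as edges. As in \cite{WDW}, the following notion is applied to
graphs $G$ whose checks have degree at most two.

\begin{definition}[Extensibility]
The VN graph of $G$ is \emph{extensible} if it is a proper subgraph of the VN
graph of another absorbing-set graph on the same variable nodes. The other graph
may have checks of any degree.\stopmark
\end{definition}

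\begin{theorem}\label{thm:ccm}
Let $G$ be a labeled absorbing-set graph in which every variable node lies on a
cycle. Consider an SCB code of column weight $r$ whose row and column groups
include the labels. If $G$ occurs in the code with these labels, then
\begin{enumerate}
\item $\mathbf M$ does not have full column rank,
\item Check Consistency holds and $\mathbf M\mathbf u=0$, and
\item Bit Consistency holds.
\end{enumerate}
If the VN graph of $G$ is not extensible, these conditions are also sufficient.
\end{theorem}

\textit{Proof:} An occurrence is a placement and satisfies both consistency
conditions, which gives 2) and 3). Check Consistency on a cycle gives
$\mathbf u\ne0$, and 1) follows.

Conversely, take a placement from Lemma~\ref{lem:place}, and suppose that two
checks $c\ne c'$ receive the same line. By Bit Consistency they have no common
neighbor. Nor does a check $c''$ join a neighbor of $c$ to a neighbor of $c'$.
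Those two neighbors would be distinct points by Check Consistency, so $c''$ would
receive the same line, and Bit Consistency would give $c=c''=c'$. Hence merging
$c$ with $c'$ enlarges the VN graph and creates no $4$-cycle.

If $c$ and $c'$ have equal degrees, the merged check is even and the graph remains
absorbing. Otherwise let $c$ have degree one and $c'$ degree two. If a neighbor of
$c'$ has an odd check, merge $c$ with that check instead, which joins two
unjoined nodes by an even check. If not, merge $c$ with $c'$. Each neighbor of
$c'$ then has one odd check and $r-1$ even ones, and $r\ge3$ because the neighbor
of $c$ has an odd check. In every case the VN graph is extensible, a contradiction.

So distinct checks receive distinct lines. Each variable node has a check in each
of the $r$ directions, so its point lies on the line of $c$ only if it is adjacent
to $c$. Two variable nodes at the same point would therefore share a check,
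contrary to Check Consistency. The placement is an occurrence of $G$.\stopmark

\begin{remark}
The proof in \cite{WDW} also counts the merging of two even checks as an
extension, and this reading is needed. For $R=\{0,1\}$ and $p\ge5$, take a VN
graph that is an $8$-cycle, with row labels $0,1,0,1,\dots$ and column labels
$0,1,3,2,0,1,3,2$. Conditions 1)--3) hold and there is no extension with check
degrees at most two, yet \eqref{eq:place} puts opposite nodes at the same point.
\end{remark}

\section{Results for $r=5$ SCB codes}\label{sec:r5}

Throughout this section $r=5$, so $p\ge5$ and every node of an absorbing set has
at least three even checks. Section~\ref{sec:wheels} reduces all three types of
absorbing set to wheels. Section~\ref{sec:five} solves the wheel equation, and
Section~\ref{sec:test} turns the solution into a test for RSFs.
Section~\ref{sec:eab} counts absorbing sets in EAB codes, and
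Section~\ref{sec:summary} assembles the theorem.

\subsection{$(4,8)$, $(5,9)$ and $(6,8)$ absorbing sets contain wheels}
\label{sec:wheels}

\begin{definition}[Wheel]
A \emph{wheel} consists of variable nodes $v_0,v_1,\dots,v_t$, with
$t\in\{3,4\}$, and $2t$ distinct checks. For $1\le m\le t$, a \emph{spoke} joins
$v_0$ to $v_m$ and a \emph{rim edge} joins $v_m$ to $v_{m+1}$, where
$v_{t+1}=v_1$.\stopmark
\end{definition}

\begin{lemma}\label{lem:wheel}
Every $(4,8)$, $(5,9)$ or $(6,8)$ absorbing-set graph contains a wheel. Each
variable node outside the wheel is joined to the wheel by at least two checks.
\end{lemma}

\textit{Proof:} Take any $n$ variable nodes with $b$ odd checks and $z$ unjoined
pairs, and let check $c$ have $d_c$ neighbors among them. Counting edges gives
$\sum_c\lfloor d_c/2\rfloor=(5n-b)/2$. Counting pairs gives
$z+\sum_c\binom{d_c}{2}=\binom n2$. Therefore
\begin{equation}\label{eq:defect}
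z+\sum_c\left[\binom{d_c}{2}-\left\lfloor\frac{d_c}{2}\right\rfloor\right]
=\binom n2-\frac{5n-b}{2}.
\end{equation}
The bracket is $0$ for $d_c\le2$, is $2$ for $d_c=3$, and is at least $4$ otherwise.

For $(n,b)=(4,8)$ the right side is $0$. The six pairs are then joined by distinct
checks, which form a wheel with $t=3$.

For $(n,b)=(5,9)$ the right side is $2$. Either $z=0$ and one check has degree
three, or $z=2$ and all degrees are at most two. Deleting a node of the
degree-three check, or a node common to the two unjoined pairs, leaves a wheel
with $t=3$. If the two unjoined pairs are disjoint, the other eight pairs form a
wheel with $t=4$. The absorbing property has not been used so far.

In a $(6,8)$ absorbing set, one of the six nodes meets at least two of the eight
odd checks, and hence exactly two. Deleting it changes the parity of its five
checks and leaves five nodes with $8-2+3=9$ odd checks. The previous case applies.

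Finally, at most two nodes lie outside the wheel. Each has three even checks, and
at most one of these contains the other outside node. The remaining two contain
nodes of the wheel.\stopmark

\begin{remark}
The wheel just found is itself a $(4,8)$ or $(5,9)$ absorbing set. So any code of
column weight five without $4$-cycles that avoids these two types also avoids
$(6,8)$ absorbing sets.
\end{remark}

\subsection{Wheels labeled by five row groups}\label{sec:five}

Let the spokes have labels $a_m\in R$ and the rim edges labels $s_m\in R$, with
$a_{t+1}=a_1$. We consider only labelings that satisfy Bit Consistency, so edges
with a common node have different labels. With $u_m=j_{v_m}-j_{v_0}$, equation
\eqref{eq:cycle} for the triangle $v_0v_mv_{m+1}$ reads
\begin{equation}\label{eq:tri}
(s_m-a_m)\,u_m=(s_m-a_{m+1})\,u_{m+1}.
\end{equation}
These $t$ equations form a $t\times t$ submatrix of a CCM of any graph containing
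the wheel. Its determinant is the \emph{wheel determinant}
\begin{equation}\label{eq:delta}
\Delta=\prod_{m=1}^t(s_m-a_m)-\prod_{m=1}^t(s_m-a_{m+1}).
\end{equation}

The equation $\Delta=0$ is invariant under M\"obius maps of the labels. Indeed,
represent a label $z$ by the vector $(z,1)$ and $\infty$ by $(1,0)$, so that each
difference becomes a $2\times2$ determinant. Both products contain every $s_m$
once as a first argument and every $a_m$ once as a second argument. Rescaling the
vectors, or applying an invertible linear map to them, thus multiplies both
products by the same nonzero constant. We may therefore move any three labels to
$0,1,\infty$. Factors containing $\infty$ contribute the same sign to both
products and are simply deleted.

Put $q(z)=(2z-1)(z^2-z-1)$.

\begin{lemma}\label{lem:five}
If $\Delta=0$ in $\F$, then some M\"obius map takes $R$ to $\{0,1,\infty,x,y\}$,
where
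\begin{equation}\label{eq:rel}
x+y=1,\qquad\text{or}\qquad x(y-1)=\pm1,\qquad\text{or}\qquad q(x)=0 .
\end{equation}
\end{lemma}

\textit{Proof:} Suppose that one label is at $\infty$ and that two disjoint pairs
of finite labels have equal sums, where a pair may repeat a label. Call this a
\emph{sum relation}. Since $p$ is odd, one of the pairs has distinct entries. An
affine map takes it to $\{0,1\}$, and the other pair then gives $x+y=1$ or $2x=1$.
So a sum relation implies \eqref{eq:rel}.

\textit{Three spokes.} Write $a,b,c$ for $a_1,a_2,a_3$. Two of the six edges have
the same label, and they have no common node, so after a rotation $s_1=c$. With
$c=\infty$ the equation $\Delta=0$ becomes $a+s_2=b+s_3$. By Bit Consistency this
is a sum relation.

\textit{Four spokes.} Write $a,b,c,d$ for $a_1,\dots,a_4$, and let $e$ be the
fifth label. Consecutive rim edges cannot both have label $e$, so after a rotation
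$s_1,s_3\ne e$. Then $s_1\in\{c,d\}$ and $s_3\in\{a,b\}$. The reflection
$a\leftrightarrow b$, $c\leftrightarrow d$ lets us assume $s_1=c$. The equation is
now
\begin{equation}\label{eq:w4}
(c-a)(s_2-b)(s_3-c)(s_4-d)=(c-b)(s_2-c)(s_3-d)(s_4-a).
\end{equation}

Suppose $s_3=b$. Bit Consistency gives $s_4=e$ and $s_2\in\{e,a,d\}$. With
$e=\infty$, equation \eqref{eq:w4} reduces to $(a-c)(s_2-b)=(b-d)(s_2-c)$. For
$s_2=e,a,d$ respectively, this says that $a+d$ equals $b+c$, $2b$ or $2c$. Each is
a sum relation.

Suppose $s_3=a$. Then $s_2\in\{d,e\}$ and $s_4\in\{b,e\}$. If $s_2=s_4=e$, put
$(a,c,e)=(0,1,\infty)$ in \eqref{eq:w4} to get $d(b-1)=-1$. Otherwise the
half-turn $a\leftrightarrow c$, $b\leftrightarrow d$ lets us assume $s_2=d$, and
putting $(a,c,d)=(0,1,\infty)$ gives $s_4(b-1)=1$. This is $e(b-1)=1$ or
$b^2-b-1=0$. All three outcomes appear in \eqref{eq:rel}.\stopmark

\subsection{A cross-ratio test for row selections}\label{sec:test}

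The \emph{cross-ratio} of an ordering $(a,b,c,d,e)$ of $R$ is
\begin{equation}\label{eq:cr}
\lambda=\frac{(d-a)(b-c)}{(d-c)(b-a)},
\end{equation}
the image of $d$ under the M\"obius map sending $(a,b,c)$ to $(0,1,\infty)$. It is
unchanged by double transpositions of $a,b,c,d$. Exchanging $a$ with $b$ replaces
it by $1-\lambda$, and exchanging $a$ with $c$ replaces it by $1/\lambda$.

Let $r_0<\dots<r_4$ be the elements of $R$, written as integers from $0$ to $p-1$.
Let $\Lambda_e$ be the set of cross-ratios of the even permutations of
$(r_0,\dots,r_4)$ that end in $e$. By the rules above, $\Lambda_e$ is a triple
$\{\lambda,\,1/(1-\lambda),\,1-1/\lambda\}$. The odd permutations ending in $e$
give the set $1-\Lambda_e$, and inversion interchanges $\Lambda_e$ with
$1-\Lambda_e$.

\begin{definition}[Cross-Ratio Test]
The pair $(p,R)$ \emph{passes the test} if no triple contains a root of $q$, and
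\begin{equation}\label{eq:test}
\lambda-\mu\notin\{0,1,-1\},\qquad \lambda+\mu\ne1
\end{equation}
in $\F$ whenever $\lambda\in\Lambda_e$, $\mu\in\Lambda_d$ and $d\ne e$.\stopmark
\end{definition}

\begin{lemma}\label{lem:test}
If $(p,R)$ passes the test, every wheel determinant with labels in $R$ is nonzero
in $\F$.
\end{lemma}

\textit{Proof:} Otherwise let $(a,b,c,d,e)$ be the labels that
Lemma~\ref{lem:five} sends to $(0,1,\infty,x,y)$. Then $x$ and $y$ are the
cross-ratios of $(a,b,c,d,e)$ and $(a,b,c,e,d)$, which have opposite parities. So
one of the pairs $(x,1-y)$ and $(1-x,y)$ lies in $\Lambda_e\times\Lambda_d$.

If $q(x)=0$, then also $q(1-x)=0$, and $\Lambda_e$ contains a root of $q$. If
$x+y=1$, the two entries of the pair are equal. If $x(y-1)=\pm1$, write this as
$1/x=\pm(y-1)$. For some $\lambda\in\Lambda_e$ and $\mu\in\Lambda_d$, this reads
$1-\lambda=\mp\mu$ for the first pair and $\lambda=\pm(\mu-1)$ for the second. In
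every case the test fails.\stopmark

Table~\ref{tab:rsf} lists the triples for the five examples in Table~I of
\cite{WDW}. The first entry of $\Lambda_e$ is \eqref{eq:cr} for the other four
labels in increasing order, inverted if $e$ is $r_1$ or $r_3$. For example, when
$p=67$ and $e=17$, the labels $0,1,2,4$ give $\lambda=-2$ and the triple
$(-2,1/3,3/2)=(65,45,35)$.

\begin{table}[ht]
\caption{The triples $(\lambda,\,1/(1-\lambda),\,1-1/\lambda)$ modulo $p$ for the
row selections of \cite{WDW}.}\label{tab:rsf}
\centering
\begin{tabular}{|c|l|c|c|c|c|c|c|}
\hline
$p$ & RSF & $\Lambda_{r_0}$ & $\Lambda_{r_1}$ & $\Lambda_{r_2}$ &
$\Lambda_{r_3}$ & $\Lambda_{r_4}$ & Roots of $q$\\
\hline\hline
67 & $[0,1,2,4,17]$ & 13, 39, 37 & 15, 43, 59 & 27, 18, 63 & 7, 11, 20 & 65, 45, 35 & 34\\
73 & $[0,1,2,3,11]$ & 17, 41, 31 & 45, 68, 61 & 52, 10, 8 & 39, 48, 59 & 70, 55, 50 & 37\\
79 & $[0,1,2,6,7]$ & 55, 19, 57 & 62, 22, 15 & 44, 11, 71 & 67, 73, 34 & 38, 32, 28 & 30, 40, 50\\
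83 & $[0,1,2,3,7]$ & 40, 17, 57 & 70, 6, 33 & 38, 74, 25 & 23, 49, 19 & 80, 21, 29 & 42\\
89 & $[0,1,2,4,11]$ & 48, 53, 77 & 56, 55, 28 & 8, 38, 12 & 72, 5, 22 & 87, 30, 46 & 10, 45, 80\\
\hline
\end{tabular}
\end{table}

In each row the fifteen entries are distinct, no two have sum $p+1$, and none is a
root of $q$. The only consecutive entries in any row are $55$ and $56$ for $p=89$,
and they belong to the same triple. All five examples therefore pass the test.

\subsection{Multiplicity in the EAB codes}\label{sec:eab}

\begin{lemma}\label{lem:count}
For $p\ge7$, the number of absorbing sets of each of the types $(4,8)$, $(5,9)$
and $(6,8)$ in the EAB code lies between two positive constant multiples of
$p^2(p-1)$.
\end{lemma}

\textit{Proof:} A line meets the parabola $k=-j^2$ in at most two points, and the
line through $(x,-x^2)$ and $(x',-x'^2)$ has direction $x+x'$. For
$n\in\{4,5,6\}$, take the points of the parabola with
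\begin{equation*}
x_m=m-\tfrac{n-1}{2}\in\F,\qquad m=1,\dots,n .
\end{equation*}
Points $m\ne m'$ span the direction $m+m'-n+1$, an integer between $-2$ and $6$.
Since $p\ge7$, they are joined exactly when this integer lies in $\{0,\dots,4\}$.
There is no unjoined pair for $n=4$. The unjoined pairs are $\{1,2\},\{4,5\}$ for
$n=5$, and $\{1,2\},\{1,3\},\{4,6\},\{5,6\}$ for $n=6$. Thus every point has at
least three even checks, and there are $6$, $8$ and $11$ checks of degree two. The
numbers of odd checks are $20-12=8$, $25-16=9$ and $30-22=8$, so we have an
absorbing set of each type.

The $p^2(p-1)$ maps $P\mapsto\alpha P+Q$, with $\alpha\in\F\setminus\{0\}$ and
$Q\in\F^2$, preserve directions and hence absorbing sets. Such a map is determined
by the images of two points, so at most $n(n-1)\le30$ of them fix our set. This
gives at least $p^2(p-1)/30$ sets of each type.

For the upper bound, list the points of an absorbing set starting with the wheel
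$v_0,\dots,v_t$ of Lemma~\ref{lem:wheel}. There are at most $5p^2(p-1)$ choices
for $v_0$ and $v_1$. Every later point is the intersection of two distinct check
lines through earlier points. For a wheel node these are a spoke and a rim edge,
and for the other nodes Lemma~\ref{lem:wheel} supplies them. At most $25$ check
lines pass through earlier points, so each later point has at most $25^2$ possible
positions.\stopmark

\subsection{Summary for the three types of absorbing set}\label{sec:summary}

\begin{theorem}\label{thm:r5}
Let $r=5$.
\begin{enumerate}
\item In the EAB codes, the numbers of $(4,8)$, $(5,9)$ and $(6,8)$ absorbing sets
are each $\Theta(p^3)$.
\item Let $(p,R)$ pass the cross-ratio test, as every row of Table~\ref{tab:rsf}
does. Then all wheel determinants with labels in $R$ are nonzero, both as integers
and modulo $p$. Every CCM of a $(4,8)$, $(5,9)$ or $(6,8)$ absorbing-set graph
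with bit-consistent labels in $R$ has full column rank over $\F$, and the SR-SCB
code contains no absorbing set of these types. For the same RSF, these conclusions
also hold for every prime greater than $2(r_4-r_0)^4$.
\end{enumerate}
\end{theorem}

\textit{Proof:} Part 1) is Lemma~\ref{lem:count}. In part 2), the wheel
determinants are nonzero modulo $p$ by Lemma~\ref{lem:test}. They are therefore
nonzero integers, of absolute value at most $2(r_4-r_0)^4$ by \eqref{eq:delta},
and so are nonzero modulo every prime above this bound.

Fix a prime for which they are all nonzero. Let $\mathbf M\mathbf u=0$ for one of
the graphs in question, and take a placement from Lemma~\ref{lem:place}. Since
$\Delta\ne0$, equations \eqref{eq:tri} force all nodes of the wheel in
Lemma~\ref{lem:wheel} to have the same label $j$, and the spokes then put them at
the same point. Every other variable node lies on two lines of different
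directions through this point, so it is placed there too. Hence $\mathbf u=0$, and
$\mathbf M$ has full column rank. An occurrence in the code would have
$\mathbf M\mathbf u=0$ with $\mathbf u\ne0$ by Check Consistency, so there is
none.\stopmark

\section{Conclusion}\label{sec:concl}

The $(4,8)$, $(5,9)$ and $(6,8)$ absorbing sets of column weight five all contain
a wheel with three or four spokes. The wheel bounds their number, and its
determinant gives a condition on the row groups that excludes them. With five row
groups this condition can be checked on fifteen cross-ratios, so the row
selections of \cite{WDW} can be verified without a computer search.

\end{document}
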